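\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\sa}{\mathsf a}
\newcommand{\rT}{\mathrm T}
\newcommand{\ox}{\otimes}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Poisson--Lie groups from matched pairs by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elzinga and Yamashita showed that the Poisson structure dual to the Lie algebroid of a matched pair of Lie groups is multiplicative for a semidirect product group law.
We give a short proof, valid for all matched pairs, which reduces this theorem to the fact that a diffeomorphism preserves commutators.
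We also give a direct proof of their coboundary theorem, which applies to any symmetric pair.
\end{abstract}

\maketitle

\section{Introduction}

The factorization of a group into two subgroups is a classical source of Hopf algebras, studied by Takeuchi \cite{Tak} and Majid \cite{Maj90}, among others.
In the operator algebraic version, developed by Baaj, Skandalis, and Vaes \cite{BS,BSV}, the coproduct is implemented by a unitary operator that comes from a transformation of a measure space.

The semiclassical counterpart goes back to Zakrzewski \cite{Zak90} for global factorizations, and Stachura \cite{Sta17} found that the $\kappa$-Poincar\'e group is an example where the factorization is only partial.
In general, let $B$ and $C$ be closed subgroups of a Lie group $G$ with trivial intersection and open product.
Then $BC \cap CB$ is a Lie groupoid over $B$, so the dual $E$ of its Lie algebroid is a Poisson manifold.
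At the same time $E$ is a group, namely $\fr b^0 \rtimes B$, where $\fr b^0 \subset \fr g^*$ is the annihilator of the Lie algebra of $B$.
The main result of Elzinga and Yamashita \cite[Theorem 3.2]{EY} says that these two structures make $E$ a Poisson--Lie group.
They prove it by computing the Poisson bivector in the right trivialization and verifying the group cocycle identity.

The aim of this note is a simpler proof of the same statement (Theorem \ref{thm:main}), with no assumption of connectedness or of density of $BC$.
Essentially by definition, the Poisson bracket on $E$ is the commutator of first order differential operators on $\Omega = CB$.
Our observation is that, after the change of variables
\[
W \colon \Omega \times \Omega \to \Omega \times \Omega, \qquad W(g, cb) = (gb, cb),
\]
the pullback along the product map of $E$ takes the form
\[
y \mapsto y \ox 1 + 1 \ox y \quad (y \in \fr c), \qquad f \mapsto f \ox 1 \quad (f \in C^\infty(B)).
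\]
This visibly preserves commutators, and the theorem follows.
No bivector or cocycle has to be computed, and no symplectic groupoid is involved.

The idea of implementing a coproduct by a point transformation is borrowed from \cite{BS,BSV}, and Zakrzewski \cite{Zak92} already related such transformations to Poisson--Lie groups.
What we add is the remark that on differential operators this idea gives a complete and elementary proof for an arbitrary matched pair.

The second result of \cite{EY} is that the Lie bialgebra of $E$ is coboundary for the Iwasawa decomposition of a simple Lie group of Hermitian type.
We include a short proof of this as well (Theorem \ref{thm:cob}), which only needs $(\fr g, \fr b)$ to be a symmetric pair.

Section \ref{sec:prelim} recalls the definitions.
Section \ref{sec:main} contains the proof of the main theorem, followed by a comparison with the earlier arguments.
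Section \ref{sec:cob} deals with the coboundary property.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Conventions}

We keep the conventions of \cite{EY}.
Lie groups are real and second countable, and their Lie algebras are denoted by the corresponding Gothic letters.
We write $\Ad^\vee$ and $\ad^\vee$ for the coadjoint actions, $y^L$ for the left invariant vector field on $G$ given by $y \in \fr g$, and $x \wedge y = x \ox y - y \ox x$.
A \emph{Poisson--Lie group} is a Lie group $E$ with a Poisson structure for which the product $m \colon E \times E \to E$ is a Poisson map.

A first order differential operator is the sum of a vector field and a function, the latter acting by multiplication.
A diffeomorphism $W$ transports such operators by $W_* A = (W^{-1})^* \circ A \circ W^*$.
This operation preserves commutators, and on vector fields it is the usual pushforward.

\subsection{Matched Pairs}

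Closed subgroups $B, C$ of a Lie group $G$ form a \emph{matched pair} if $B \cap C = \{e\}$ and $BC$, or equivalently $\Omega = CB$, is open.
The product map $C \times B \to \Omega$ is then a bijection of constant rank, hence a diffeomorphism.
In particular $\fr g = \fr b \oplus \fr c$, with projections $P_{\fr b}$ and $P_{\fr c}$, and we have a smooth map
\[
s \colon \Omega \to B, \qquad s(cb) = b.
\]

For $b \in B$, $y \in \fr c$, and small $t$, we can factorize
\begin{equation}
\label{eq:factor}
b \exp(ty) = c_t b_t \qquad (c_t \in C,\ b_t \in B),
\end{equation}
with $c_0 = e$ and $b_0 = b$.
Differentiating $\exp(t \Ad_b y) = c_t (b_t b^{-1})$ at $t = 0$, we get
\begin{equation}
\label{eq:velocity}
\dot c_0 = P_{\fr c} \Ad_b y, \qquad \dot b_0 b^{-1} = P_{\fr b} \Ad_b y.
\end{equation}

\subsection{The Lie Algebroid and Its Dual}

The set $\cG_B = BC \cap CB$ is a Lie groupoid over $B$.
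An arrow $g = bc$ has range $b$ and source $s(g)$, and its composite with an arrow $s(g) c'$ is $g c'$.
The Lie algebroid $\cL$ of $\cG_B$ therefore has the fibers $\cL_b = \{ y^L(b) \mid y \in \fr c \}$, and the left invariant extension of the constant section $y$ is the restriction of $y^L$ to $\cG_B$.
Thus the bracket of constant sections is that of $\fr c$, and the anchor is $\sa(y)(b) = \rT s (y^L(b)) = \dot b_0$.
Since $y^L$ and $s$ are invariant under left translation by $C$, on all of $\Omega$ we have
\begin{equation}
\label{eq:comm}
[y^L, y'^L] = [y, y']^L, \qquad [y^L, s^* f] = s^*(\sa(y) f), \qquad [s^* f, s^* f'] = 0
\end{equation}
for $y, y' \in \fr c$ and $f, f' \in C^\infty(B)$.

The dual bundle of $\cL$ is the conormal bundle $E = (\rT B)^0 \subset \rT^* G$.
Right translations identify it with $\fr b^0 \times B$, and we give it the group law
\[
(v, a)(w, b) = (v + \Ad^\vee_a w, ab) \qquad (v, w \in \fr b^0,\ a, b \in B).
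\]
We regard functions on $B$ as functions on $E$.
The constant section $y \in \fr c$ defines the fiberwise linear function
\[
\tilde y(v, b) = \langle v, \Ad_b y \rangle.
\]
Fix a basis $(y_i)_i$ of $\fr c$.
The $\tilde y_i$ are linear coordinates on each fiber, so the differentials of the functions $\tilde y$ and $f$ span every cotangent space of $E$.
The Poisson structure dual to $\cL$ \cite{Cou} is the one determined by
\begin{equation}
\label{eq:bracket}
\{ \tilde y, \tilde y' \} = \widetilde{[y, y']}, \qquad \{ \tilde y, f \} = \sa(y) f, \qquad \{ f, f' \} = 0.
\end{equation}

\section{Multiplicativity from a Change of Variables}
\label{sec:main}

\subsection{Poisson Brackets as Commutators}

We now prove the main theorem of \cite{EY}.

\begin{thm}
\label{thm:main}
For any matched pair $B, C \subset G$, the group $E = \fr b^0 \rtimes B$ with the bracket \eqref{eq:bracket} is a Poisson--Lie group.
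\end{thm}

To a fiberwise affine function on $E$ we assign a first order differential operator on $\Omega$ by
\[
D\Bigl( f_0 + \sum_i f_i \tilde y_i \Bigr) = s^* f_0 + \sum_i (s^* f_i)\, y_i^L \qquad (f_0, f_i \in C^\infty(B)).
\]
The first lemma is a rewording of the definition of the bracket.

\begin{lem}
\label{lem:D}
The map $D$ is injective, and $D(\{F, F'\}) = [D(F), D(F')]$.
\end{lem}

\begin{proof}
Injectivity holds because the $y_i^L$ are pointwise independent and $s$ is onto.
By \eqref{eq:bracket} and the Leibniz rule,
\[
\{ f \tilde y, f' \tilde y' \} = f f' \widetilde{[y, y']} + f (\sa(y) f') \tilde y' - f' (\sa(y') f) \tilde y, \qquad \{ f \tilde y, f' \} = f \sa(y) f'.
\]
By \eqref{eq:comm}, the commutators of the corresponding operators are given by the same formulas.
\end{proof}

For the matched pair $B \times B,\ C \times C \subset G \times G$, the relations \eqref{eq:bracket} define the product Poisson structure on $E \times E$.
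So Lemma \ref{lem:D} also applies to the analogous map $D_2$, from fiberwise affine functions on $E \times E$ to operators on $\Omega \times \Omega$.

Since $\Omega B = \Omega$, the formula
\[
W(g, cb) = (gb, cb) \qquad (g \in \Omega,\ c \in C,\ b \in B)
\]
defines a diffeomorphism of $\Omega \times \Omega$, with inverse $(g, cb) \mapsto (g b^{-1}, cb)$.

\begin{lem}
\label{lem:W}
For $f \in C^\infty(B)$ and $y \in \fr c$, the functions $m^* f$ and $m^* \tilde y$ are fiberwise affine, and
\[
W_* D_2(m^* f) = s^* f \ox 1, \qquad W_* D_2(m^* \tilde y) = y^L \ox 1 + 1 \ox y^L.
\]
\end{lem}

\begin{proof}
The function $m^* f$ is fiberwise constant, and the value of $D_2(m^* f)$ at $(g, cb)$ is $f(s(g) b) = f(s(gb))$.
This is the first formula.

Next, as $v \in \fr b^0$ vanishes on $\Ad_a \fr b = \fr b$, we have
\[
\tilde y\bigl( (v, a)(w, b) \bigr) = \langle v, \Ad_a \Ad_b y \rangle + \langle w, \Ad_b y \rangle = \widetilde{P_{\fr c} \Ad_b y}\,(v, a) + \tilde y(w, b).
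\]
Hence $m^* \tilde y$ is fiberwise linear, and $D_2(m^* \tilde y)$ is the vector field whose value at $(g, cb)$ is
\[
\bigl( (P_{\fr c} \Ad_b y)^L(g),\ y^L(cb) \bigr).
\]
Write $b \exp(ty) = c_t b_t$ as in \eqref{eq:factor}.
By \eqref{eq:velocity}, this value is the initial velocity of the curve $(g c_t, c c_t b_t)$, which lies in $\Omega \times \Omega$ for small $t$.
The image of this curve is
\begin{equation}
\label{eq:key}
W(g c_t,\ c c_t b_t) = (g c_t b_t,\ c c_t b_t) = \bigl( gb \exp(ty),\ cb \exp(ty) \bigr),
\end{equation}
whose initial velocity is $(y^L(gb), y^L(cb))$.
This is the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The operators $y^L \ox 1 + 1 \ox y^L$ and $s^* f \ox 1$ satisfy the same relations \eqref{eq:comm} as $y^L$ and $s^* f$.
By Lemma \ref{lem:W} they are the images of $m^* \tilde y$ and $m^* f$ under $W_* D_2$, and by Lemma \ref{lem:D} this map is injective and turns Poisson brackets into commutators.
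Therefore
\[
\{ m^* \tilde y, m^* \tilde y' \} = m^* \widetilde{[y, y']}, \qquad \{ m^* \tilde y, m^* f \} = m^*(\sa(y) f), \qquad \{ m^* f, m^* f' \} = 0.
\]
Since the differentials of the functions $\tilde y$ and $f$ span the cotangent spaces of $E$, comparison with \eqref{eq:bracket} shows that $m$ is a Poisson map.
\end{proof}

\begin{rmk}
Composing $W$ with $(k, h) \mapsto (k h^{-1}, k)$, we get the open embedding $V(g, cb) = (g c^{-1}, gb)$ of $\Omega \times \Omega$ in $G \times \Omega$.
On its image the two formulas of Lemma \ref{lem:W} merge into
\[
V_* D_2(m^* F) = 1 \ox D(F) \qquad (F = f,\ \tilde y).
\]
This is the analogue of the formula that expresses the coproduct of a bicrossed product through its multiplicative unitary \cite{BS,BSV}.
There one asks $CB$ to have full measure in $G$.
Commutators of differential operators are local, so here it is enough that $CB$ is open.
\end{rmk}

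\subsection{Comparison with Earlier Proofs}

The proof in \cite[Section 3.1]{EY} has four computational steps.
It finds the adjoint representation of $E$, then the right trivialized bivector $\eta \colon E \to \bigwedge^2 \fr e$, then a second expression for the $\bigwedge^2 \fr b^0$-component of $\eta$, and finally checks the cocycle identity by cancelling the error terms of two components against each other.
A variant suggested by the referee of that paper \cite[Remark 3.5]{EY} extracts a cocycle from the adjoint representation of $\fr g^* \rtimes G$.
One must then still compute both this cocycle and the bivector of \eqref{eq:bracket} in order to match them.
Similarly, the Lie bialgebra structure on $\fr e$ has long been known, see \cite[Section 4]{Maj94} and \cite[Section 2]{Sta97}, but to get Theorem \ref{thm:main} from it one has to integrate it to $E$ and identify the result with \eqref{eq:bracket}.

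There are also two structural approaches.
For $G = BC$ the theorem follows from \cite{Zak90}, as sketched in \cite[Section 3.2]{EY}: the relation between $b_1 c b_2$ and $(b_1 c, c b_2)$ is a morphism of groupoids in Zakrzewski's sense, its phase lift is a morphism of symplectic groupoids, and the base map of such a morphism is Poisson.
The same relation can be recognized in the curve \eqref{eq:key}.
Alternatively, one can appeal to Mackenzie's correspondence between matched pairs and vacant $\mathcal{LA}$-groupoids \cite{Mac92} (see also \cite[Appendix B]{LM}), together with his theorem that the dual of an $\mathcal{LA}$-groupoid is a Poisson groupoid \cite[Section 3]{Mac99}.

The proof above uses none of these results.
It also avoids the identity describing the failure of $P_{\fr c} \Ad_b$ to preserve the bracket of $\fr c$.
That identity is behind \cite[Lemma 3.4]{EY}, and would be needed to expand $\{ m^* \tilde y, m^* \tilde y' \}$ directly.
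Its place is taken by \eqref{eq:key}, which involves just one element of $\fr c$ and no Lie bracket.

\section{Coboundary Lie Bialgebras from Symmetric Pairs}
\label{sec:cob}

\subsection{The Cobracket and Its \texorpdfstring{$r$}{r}-Matrix}

The Lie algebra of $E$ is $\fr e = \fr b^0 \rtimes \fr b$, with $[x, \psi] = \ad^\vee(x) \psi$ for $x \in \fr b$ and $\psi \in \fr b^0$.
We write $\xi . u$ for the adjoint action of $\xi \in \fr e$ on $u \in \bigwedge^2 \fr e$.
The cobracket is defined by
\[
\langle \delta(\xi), dF \ox dF' \rangle = \langle \xi, d \{F, F'\} \rangle,
\]
with differentials taken at the unit.
In $\fr e^* = \fr c \oplus \fr b^*$ we have $d \tilde y = y$ and $df \in \fr b^*$.
So \eqref{eq:bracket} and \eqref{eq:velocity} give $\delta(\psi) \in \bigwedge^2 \fr b^0$ and $\delta(x) \in \fr b^0 \wedge \fr b$, with
\begin{equation}
\label{eq:delta}
\langle \delta(\psi), y \ox y' \rangle = \psi([y, y']), \qquad \langle \delta(x), y \ox \alpha \rangle = \alpha(P_{\fr b} [x, y]) \qquad (y, y' \in \fr c,\ \alpha \in \fr b^*).
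\end{equation}
Let $(\psi^i)_i$ be the basis of $\fr b^0$ dual to $(y_i)_i$.

\begin{thm}
\label{thm:cob}
Suppose that $\fr g = \fr b \oplus \fr p$ with $[\fr b, \fr p] \subset \fr p$ and $[\fr p, \fr p] \subset \fr b$.
Let $Q$ be the projection onto $\fr b$ along $\fr p$, and put $r = \sum_i Q y_i \wedge \psi^i$.
Then $\delta(\xi) = -\xi . r$ for all $\xi \in \fr e$.
If moreover $z$ is a central element of $\fr b$ with $\ad(z)^2|_{\fr p} = -1$, then $r = z . \delta(z)$.
\end{thm}

\begin{proof}
For $x \in \fr b$, the element $x . r$ lies in $\fr b^0 \wedge \fr b$.
Since $Q$ commutes with $\ad(x)$ and $Q - Q P_{\fr c} = P_{\fr b}$, we have
\[
\langle -x . r, y \ox \alpha \rangle = \alpha\bigl( [x, Qy] - Q P_{\fr c} [x, y] \bigr) = \alpha(P_{\fr b} [x, y]).
\]
For $\psi \in \fr b^0$, the element $\psi . r$ lies in $\bigwedge^2 \fr b^0$.
Since $\psi$ vanishes on $[Qy, Qy']$ and on $[y - Qy, y' - Qy']$, we have
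\[
\langle -\psi . r, y \ox y' \rangle = \psi\bigl( [Qy, y'] + [y, Qy'] \bigr) = \psi([y, y']).
\]
The first claim now follows from \eqref{eq:delta}.
Finally, $z$ acts by zero on $\fr b$ and with square $-1$ on $\fr b^0 \simeq \fr p^*$, so that $z . \delta(z) = -z . z . r = r$.
\end{proof}

\begin{rmk}
The formula for $r$ and the computation on $\fr b^0$ come from the proof of \cite[Theorem 4.1]{EY}.
The difference is that we check the identity on $\fr b$ directly, which removes the need for $z$.
\end{rmk}

\subsection{Example: Iwasawa Decompositions}

Let $G = KAN$ be a connected semisimple Lie group with finite center.
Take $B = K$ and $C = AN$, and let $\fr g = \fr k \oplus \fr p$ be the Cartan decomposition.
By Theorem \ref{thm:cob}, the Lie bialgebra $\fr k^0 \rtimes \fr k$ is coboundary.
When $G$ is simple and $K$ has nondiscrete center we recover \cite[Theorem 4.1]{EY}, where $-\xi . r$ is written as $[r, \Delta(\xi)]$.
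For orthogonal Lie algebras the coboundary property was already known beyond the Hermitian case, see \cite[Section 3]{Sta97} and \cite[Remark 4.4]{EY}.

\end{document}
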